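\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}\def\AA{\mathbb{A}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}\def\Gm{\mathbb{G}_m}\def\OO{\mathcal{O}}\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}\def\cG{\mathcal{G}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\dd{\mathrm{d}}\def\hX{\widehat{X}}\def\hY{\widehat{Y}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title{Short resolutions of the diagonal beyond toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

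\begin{abstract}
We determine all smooth projective varieties $X$ of Picard rank at most 2, in characteristic zero, whose diagonal has a resolution of length $\dim X$ by sums of external products of line bundles. They are the toric varieties, treated by Brown--Sayrafi, and the projective bundles $\PP(\cT_{\PP^r}\oplus\OO^c)$. In every case the resolution can be chosen linear, with ranks proportional to binomial coefficients. Our construction works over any field and gives non-toric examples in every Picard rank at least 2. As an application, we characterize toric varieties of arbitrary Picard rank in terms of resolutions of the diagonal.
\end{abstract}
\maketitle

\section{Introduction}

Since Beilinson's work on projective space \cite{Bei}, resolutions of the diagonal have been a standard way to recover a sheaf from its cohomology. They are most useful when their terms are simple and their length is minimal. Given a smooth variety $X$ of dimension $d$, we call an exact sequence
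\[ 0\leftarrow\OO_\Delta\leftarrow\cR_0\leftarrow\cdots\leftarrow\cR_d\leftarrow0 \]
on $X\times X$ a \emph{short resolution} if each $\cR_n$ is a finite direct sum of line bundles of the form $L\boxtimes L'$.

Brown--Sayrafi \cite[Thm.~1.1]{BS} construct a short resolution for every smooth projective toric variety of Picard rank 2. It has three further properties:
\begin{itemize}
\item It is \emph{linear}: the entries of its differentials are linear forms in a minimal set of homogeneous generators of the Cox ring.
\item It has \emph{binomial ranks}: $\rank\cR_n=\binom dn\rank\cR_0$.
\item It is \emph{Cox-exact}: the corresponding complex of free modules over the Cox ring of $X\times X$ is exact in positive degrees.
\end{itemize}
Short resolutions are now known for all smooth toric varieties by work of Hanlon--Hicks--Lazarev \cite{HHL}; see also \cite{FH,BE2}. Yang \cite{Yan} recently obtained linear, Cox-exact ones for all complete simplicial toric varieties.

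The purpose of this paper is to remove the toric hypothesis. Writing $\PP(\mathcal E)=\operatorname{Proj}\Sym\mathcal E$, we set
\[ X_{r,c}=\PP(\cT_{\PP^r}\oplus\OO^{c}),\qquad r\ge2,\quad c\ge0. \]
This is a non-toric variety of Picard rank 2 and dimension $2r+c-1$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of Picard rank 1 or 2 over an algebraically closed field of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $X$ has a short resolution.
\item $X$ has a linear short resolution with binomial ranks.
\item $X$ is toric, or $X\cong X_{r,c}$ for some $r\ge2$ and $c\ge0$.
\end{enumerate}
Moreover, the resolution in (2) can be chosen Cox-exact if and only if $X$ is toric.
\end{theorem}

By Kleinschmidt's theorem \cite{Kle}, the toric varieties of Picard rank 2 in (3) are the projectivizations of split bundles on projective spaces. So the splitting hypothesis in \cite[Thm.~1.1]{BS} can be relaxed in exactly one way. For instance, the flag threefold $X_{2,0}$ has a short resolution with ranks $6,18,18,6$, whereas $\PP(\cT_{\PP^2}\oplus\OO(a))$ has no short resolution when $a\ne0$.

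The existence statement is a special case of a construction that works in any Picard rank. Let $W=W_1\times\cdots\times W_m$, where each $W_i$ is either $\AA^1$ or a cotangent bundle $T^*\PP^{r_i}$ with $r_i\ge2$. Thus $W_i$ is a vector bundle of rank $\ell_i$ over $\PP^{r_i}$, where $(r_i,\ell_i)=(0,1)$ or $\ell_i=r_i$. Let a split torus $T$ act on $W$, scaling the fibers of $W_i$ by a character $\beta_i$.

\begin{theorem}\label{thm:construction}
Over any field, let $X=W/\!/_\chi T$, where $\chi$ is a character such that the semistable locus is nonempty and $T$ acts freely on it. Then $X$ has a short resolution that is linear in the homogeneous coordinates of $W$ and satisfies
\[ \rank\cR_n=\binom{\dim X}{n}\cdot\vol\Big(\sum_i[0,\ell_i]\beta_i\Big)\cdot\prod_i(r_i+1). \]
Here the character lattice has covolume 1. If $W=\AA^m$, this resolution comes from a free resolution over the coordinate ring of $W\times W$.
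\end{theorem}

The case $W=\AA^m$ covers all smooth projective toric varieties, where the existence of linear resolutions is Yang's theorem. Our interest is in the other cases. To build $\cR$, we cut out a finite subcomplex of a resolution of infinite rank, as Brown--Erman proposed for toric varieties \cite[Conj.~7.2]{BE1}; compare also \cite{CK}. The generic translation we use comes from \cite{And,Yan}, and proving exactness by convexity follows \cite{BPS,BCSY}.

The converse is the harder part of Theorem~\ref{thm:main}. We differentiate the matrices of a short resolution and multiply them, as in the formula of Ang\'eniol--Lejeune-Jalabert for fundamental classes \cite{ALJ}. This expresses a canonical differential form on the universal torsor in terms of elements of the Cox ring. In Picard rank 2, one term of this expression yields a $\Gm$-action whose invariants form a polynomial ring. We deduce that the Cox ring is a hypersurface, and then that it is a polynomial ring or a quadric. The closest classification we know is Tomonaga's \cite{Tom}, which concerns surfaces with a tilting bundle whose endomorphism algebra has global dimension 2.

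The same method shows which bases can replace $\PP^r$ in \cite[Thm.~1.1]{BS}.

\begin{theorem}\label{thm:base}
Let $Y$ be a smooth projective variety of positive dimension over an algebraically closed field of characteristic zero. Let $X=\PP(\OO\oplus L_1\oplus\cdots\oplus L_s)$, where $s\ge1$ and the $L_i$ are line bundles on $Y$.
\begin{enumerate}
\item If $K_Y,L_1,\dots,L_s$ span $N^1(Y)_\QQ$, then $X$ has a short resolution if and only if $Y$ is toric.
\item If $Y$ has Picard rank at most 2, then $X$ has a short resolution if and only if either $Y$ is toric, or $Y\cong X_{r,c}$ and every $L_i$ is a power of the tautological bundle $\OO_Y(1)$.
\end{enumerate}
\end{theorem}

Part (1) gives a converse, in all Picard ranks, to the existence of the Hanlon--Hicks--Lazarev resolution: $Y$ is toric if and only if every split projective bundle over $Y$ has a short resolution.

We do not obtain a classification in higher Picard rank, and there Theorem~\ref{thm:construction} does not give every example. A smooth cubic surface has a full three-block collection of line bundles \cite{KN}, so King's construction \cite{Kin} gives it a short resolution. Our converse also uses characteristic zero. We therefore ask:

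\begin{question}
Does Theorem~\ref{thm:main} hold in positive characteristic? Which varieties of Picard rank 3 have a short resolution?
\end{question}

\subsection*{Overview}
In \S\ref{sec:warmup} we study a single factor $W_i$, and in \S\ref{sec:quotients} we prove Theorem~\ref{thm:construction}. Theorems~\ref{thm:main} and~\ref{thm:base} are proved in \S\ref{sec:converse} and \S\ref{sec:base}, respectively.

\section{Warm-up: the case of $T^*\PP^r$}\label{sec:warmup}

In this section and the next, $k$ is any field. Fix $r\ge2$, and let
\[ C=k[x_0,\dots,x_r,y_0,\dots,y_r]/(x_0y_0+\cdots+x_ry_r), \]
bigraded by the degrees in $x$ and in $y$. The variety $W=T^*\PP^r$ is the quotient of $\{x\ne0\}\subset\Spec C$ by $\Gm$ acting with weights $(1,-1)$. The Euler sequence gives exact sequences on $\PP^r$
\[ 0\to k[y]_{b-1}\otimes\OO(a-1)\to k[y]_b\otimes\OO(a)\to(\Sym^b\cT_{\PP^r})(a-b)\to0. \]
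Hence $H^0(W,\OO(j))=\bigoplus_{a-b=j}C_{a,b}$, and $\OO_W(j)$ has no higher cohomology for $j\ge-r$. In particular, the Cox ring of $X_{r,c}$ is $C[z_1,\dots,z_c]$, with $\deg z_j=(1,1)$. It is not a polynomial ring, so $X_{r,c}$ is not toric.

It also follows that $\cG=\bigoplus_{i=0}^r\OO_W(i)$ is a tilting bundle, as is well known (see \cite{Har}). The algebra $\Lambda=\operatorname{End}(\cG)$ inherits the bigrading of $C$. We say that an element of bidegree $(a,b)$ has \emph{degree} $a+b$ and \emph{weight} $b$. The degree 0 part of $\Lambda$ is $\mathbf k=k^{r+1}$. Let $P$ be the minimal bigraded resolution of $\Lambda$ as a bimodule:
\[ P_n=\Lambda\otimes_{\mathbf k}E_n\otimes_{\mathbf k}\Lambda,\qquad E_n=\operatorname{Tor}_n^\Lambda(\mathbf k,\mathbf k). \]
We write $E=\bigoplus_n E_n$, and we denote weight components by superscripts.

\begin{proposition}\label{prop:koszul}
The space $E_n$ is concentrated in degree $n$, so $P$ is linear. With $\ell=r$, we have
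\begin{equation}\label{eq:betti}
\sum_{n,e}\dim(E_n^e)\,u^nt^e=(r+1)(1+u)^r(1+ut)^\ell.
\end{equation}
\end{proposition}

\begin{proof}
The first statement is known \cite{MW,SV}, and we recall a short proof. Let $\Gm$ act by scaling both $x$ and $y$. Under the equivariant tilting equivalence, $\mathbf k$ corresponds to a complex supported on the zero section of $W$. The symplectic volume form on $W$ has degree $2r$. By Serre duality, the degree $j$ part of $E_n$ is therefore dual to the degree $2r-j$ part of $E_{2r-n}$. If these are nonzero, minimality gives $j\ge n$ and $2r-j\ge2r-n$, so $j=n$.

For \eqref{eq:betti}, let $H_{ij}(s,t)$ be the bigraded Hilbert series of $\operatorname{Hom}(\OO_W(j),\OO_W(i))$, where $0\le i,j\le r$. It is the coefficient of $q^{i-j}$ in
\[ h=(1-st)(1-sq)^{-r-1}(1-t/q)^{-r-1}. \]
Since $\mathbf k\otimes_\Lambda P$ resolves $\mathbf k$, the corresponding matrix for $\sum(-1)^nE_n$ is $H^{-1}$. We invert the Toeplitz matrix $H$ as in the Gohberg--Semencul formula. Put
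\[ U=(1-sq)(1-tp),\qquad V=(q-t)(p-s),\qquad \Phi=\sum_{j=0}^rU^jV^{r-j}. \]
Since $U-V=(1-st)(1-pq)$, we have, in $\ZZ[q^{\pm1}][[p,s,t]]$,
\[ h\Phi=\frac1{1-pq}\left(\frac{(1-tp)^{r+1}}{(1-t/q)^{r+1}}-\frac{q^{r+1}(p-s)^{r+1}}{(1-sq)^{r+1}}\right). \]
For $0\le i\le r$, the coefficient of $q^i$ on the right is $p^i$. Thus the coefficients of $\Phi$, as a polynomial in $q$ and $p$, are the entries of $H^{-1}$. Their sum is $(r+1)(1-s)^r(1-t)^r$. By the first statement there is no cancellation in $\sum(-1)^nE_n$, and \eqref{eq:betti} follows.
\end{proof}

We use the same notation for $W=\AA^1$. There $\cG=\OO$, the algebra is $\Lambda=k[z]$ with $z$ of degree and weight 1, and $P$ is the Koszul complex on $z\otimes1-1\otimes z$. Proposition~\ref{prop:koszul} then holds with $(r,\ell)=(0,1)$.

Given $f\in\ZZ_{\ge0}$ and $p\in\RR$, let $P(f,p)$ be the sum of the spaces $\Lambda^{e'}\otimes E^e\otimes\Lambda^{e''}$ with
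\[ e'+e+e''=f\qquad\text{and}\qquad e'+e-\ell\le p\le e'. \]
These inequalities are the lower bounds $e'\ge p$ and $e''\ge f-p-\ell$, so $P(f,p)$ is a subcomplex of $P^f$.

\begin{lemma}\label{lem:window}
If $-\ell\le p\le f$, then $P(f,p)$ is a resolution of $\Lambda^f$. Otherwise $P(f,p)=0$.
\end{lemma}

\begin{proof}
The second statement is clear. For the first, let $P'$ and $P''$ be the subcomplexes of $P^f$ defined by $e'\ge p$ and by $e''\ge f-p-\ell$. The augmented complex $P$ is split exact as a complex of left modules. Hence $P'=(\Lambda^{\ge p}\otimes_\Lambda P)^f$ resolves $\Lambda^f$, because $p\le f$. Likewise $P''$ resolves $\Lambda^f$, because $p\ge-\ell$. By \eqref{eq:betti}, $E^e=0$ for $e>\ell$, so $P'+P''=P^f$. Therefore $P'/(P'\cap P'')\cong P^f/P''$ is exact, and $P(f,p)=P'\cap P''$ resolves $\Lambda^f$.
\end{proof}

\section{Torus quotients}\label{sec:quotients}

Let $W$, $T$, and $X$ be as in Theorem~\ref{thm:construction}. Let $A$ be the character lattice of $T$. The $\beta_i$ generate $A$, since $T$ acts freely on a nonempty open set. We now let $\cG$, $\Lambda$, $E$, and $P$ denote the tensor products of the corresponding objects for the $W_i$. Weights lie in $\ZZ^m$ and are compared componentwise, and $\ell=(\ell_1,\dots,\ell_m)$. Write
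\[ \beta(e)=\sum_ie_i\beta_i\qquad\text{and}\qquad Z(e)=\sum_i[0,e_i]\beta_i. \]

\subsection{Constructing the complex}

Let $\widehat P=P\otimes k[A]$ and $\widehat\Lambda=\Lambda\otimes k[A]$, and write $[D]$ for the basis element of $k[A]$ given by $D\in A$. We make these into bimodules by the rule
\[ \lambda\cdot v[D]\cdot\lambda'=(\lambda v\lambda')[D+\beta(e)]\qquad\text{for }\lambda\in\Lambda^e. \]
If $v$ has weight $f$, we give $v[D]$ the degree $(D,\beta(f)-D)$. Then $\widehat P$ is a linear, $A\times A$-graded projective resolution of $\widehat\Lambda$.

Fix $\epsilon\in A_\RR$ that does not lie in $A+V$ for any proper subspace $V$ spanned by some of the $\beta_i$. Let $R\subset\widehat P$ be the projective subbimodule generated by the spaces
\begin{equation}\label{eq:gens}
E^e[-D],\qquad D\in A\cap\big(\epsilon+Z(\ell-e)\big).
\end{equation}
Consider the affine spaces $V_D=\{p\in\RR^m:\beta(p)=D+\epsilon\}$. By \eqref{eq:gens}, $R$ is the sum of those spaces $(\Lambda^{e'}\otimes E^e\otimes\Lambda^{e''})[D]$ for which $V_D$ meets the box $[e'+e-\ell,\,e']$. Let $B\subset\widehat\Lambda$ be the sum of those $\Lambda^f[D]$ for which $V_D$ meets the box $[-\ell,f]$.

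\begin{lemma}\label{lem:exact}
$R$ is a subcomplex of $\widehat P$, and it is a resolution of $B$.
\end{lemma}

\begin{proof}
Fix $f$ and $D$. For $p\in\RR^m$, let $P(f,p)$ be the tensor product of the complexes $P(f_i,p_i)$ of \S\ref{sec:warmup}. The component $R_{f,D}=R\cap P^f[D]$ is identified with $\sum_{p\in V_D}P(f,p)$, so it is a subcomplex.

The hyperplanes $p_i=j$, for $j\in\ZZ$, subdivide $V_D$ into bounded polyhedral cells. The complex $P(f,p)$ depends only on the open cell $\sigma$ containing $p$, and $P(f,\sigma)\subseteq P(f,\sigma')$ when $\sigma'$ is a face of $\sigma$. The cellular boundary thus makes $\bigoplus_\sigma P(f,\sigma)$ into a finite double complex.

In the cellular direction, the summand $\Lambda^{e'}\otimes E^e\otimes\Lambda^{e''}$ is tensored with the chain complex of $V_D\cap[e'+e-\ell,e']$. This set is empty or a convex polytope, so the total complex is quasi-isomorphic to $R_{f,D}$. In the other direction, Lemma~\ref{lem:window} shows that the total complex is quasi-isomorphic to $\Lambda^f$ tensored with the chain complex of $V_D\cap[-\ell,f]$. This set is also empty or convex. Both quasi-isomorphisms commute with the augmentations to $\Lambda^f$, and the lemma follows.
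\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

\begin{proof}
Let $W^{ss}$ be the semistable locus. The functor $N\mapsto\cG^\vee\otimes^{\mathbf L}_\Lambda N\otimes^{\mathbf L}_\Lambda\cG$ takes $A\times A$-graded bimodules to $T\times T$-equivariant complexes on $W\times W$. Restricting to $W^{ss}\times W^{ss}$ and descending gives complexes on $X\times X$. Let $\cR$ be the image of $R$. It is linear, and it has one summand $L\boxtimes L'$ for each basis element in \eqref{eq:gens}.

Since $\cG$ is tilting, $\cG^\vee\otimes^{\mathbf L}_\Lambda\cG$ is the diagonal sheaf of $W$. Hence $\widehat\Lambda$ is sent to the pushforward of $\OO_{T\times W}$ along $(t,w)\mapsto(tw,w)$, which descends to $\OO_\Delta$. By Lemma~\ref{lem:exact}, to see that $\cR$ resolves $\OO_\Delta$ it suffices to prove the following. For any $w,w'\in W^{ss}$, the bimodule $\widehat\Lambda/B$ vanishes after inverting suitable global functions on $W\times W$ that are nonzero at $(w,w')$.

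Let $I$ be the set of $i$ such that $w_i$ is not on the zero section. For $i\in I$, choose a function $g_i$ of weight 1 on $W_i$ that is nonzero at $w_i$. Define $I'$ and $g_i'$ in the same way for $w'$. Semistability means that $\chi$ lies in the cones spanned by $\{\beta_i\}_{i\in I}$ and by $\{\beta_i\}_{i\in I'}$. It lies in their interiors, since otherwise some semistable point would have an infinite stabilizer. So for any $D\in A$ we can write $D+\epsilon=\beta(b_0)-\beta(a_0)$, with real vectors $a_0,b_0\ge0$ supported on $I$ and $I'$, respectively. Put $a=\lceil a_0\rceil$ and $b=\lceil b_0\rceil$. The point $a-a_0+b_0$ lies in $V_{D+\beta(a)}\cap[0,a+b]$. Hence $g^a\cdot\Lambda^f[D]\cdot g'^b\subseteq B$ for all $f$, as required.

It remains to count. The zonotope $Z(e)$ is tiled by lattice parallelepipeds \cite{She}. By the choice of $\epsilon$, the number of lattice points in $\epsilon+Z(e)$ is therefore
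\[ \vol Z(e)=\sum_{|J|=\dim T}|\det(\beta_j)_{j\in J}|\prod_{j\in J}e_j. \]
By \eqref{eq:betti}, a single factor satisfies
\[ \sum_{n,e}\dim(E^e_n)u^n=(r+1)(1+u)^{r+\ell},\qquad \sum_{n,e}(\ell-e)\dim(E^e_n)u^n=\ell(r+1)(1+u)^{r+\ell-1}. \]
Combining these formulas with \eqref{eq:gens} gives
\[ \sum_n\rank(\cR_n)u^n=\vol Z(\ell)\cdot\prod_i(r_i+1)\cdot(1+u)^{\dim W-\dim T}. \]
This is the rank formula, and it shows that $\cR$ has length $\dim X$. When $W=\AA^m$, the algebra $\Lambda$ is the coordinate ring of $W$, and the last statement of the theorem is Lemma~\ref{lem:exact}.
\end{proof}

\begin{example}\label{ex:Xrc}
Take $W=T^*\PP^r\times\AA^c$ and $T=\Gm$, with $\chi$ and all $\beta_i$ equal to 1. Then $X=X_{r,c}$, and
\[ \rank\cR_n=\binom{2r+c-1}{n}(r+1)(r+c). \]
Next take $W\times\AA^{s+1}$ and $T=\Gm^2$. Give the factors of $W$ the character $(1,0)$ and the new factors the characters $(-a_i,1)$, where $a_i\ge0$, and let $\chi=(1,1)$. The quotient is the bundle $\PP(\bigoplus_{i=0}^s\OO(a_i))$ over $X_{r,c}$.
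\end{example}

\section{Smooth projective varieties of Picard rank 2}\label{sec:converse}

From now on, $k$ is algebraically closed of characteristic zero, and $X$ is smooth and projective of dimension $d\ge1$.

\subsection{Forms on the universal torsor}

\begin{lemma}\label{lem:pic}
If $X$ has a short resolution, then $\Pic X$ is finitely generated and free.
\end{lemma}

\begin{proof}
In $K_0(X)$ we have $[\mathcal F]=\sum\pm\chi(\mathcal F\otimes L)[L']$, where $L\boxtimes L'$ runs over the summands of $\cR$. So the identity of $K_0(X)$ factors through some $\ZZ^N$, and $K_0(X)$ is finitely generated and free. Its quotient $\Pic X$ is finitely generated. If $L$ is a torsion line bundle, then $[L]$ is unipotent of finite order. Thus $[L]=1$ in $K_0(X)_\QQ$, hence in $K_0(X)$, and taking determinants gives $L\cong\OO$.
\end{proof}

Suppose that $\Pic X\cong\ZZ^\rho$. Let $\pi\colon\hX\to X$ be the universal torsor, a smooth quasi-affine variety of dimension $n=d+\rho$. The Cox ring $S=\OO(\hX)$ is a unique factorization domain whose units are constant, and its homogeneous primes cut out the preimages of the prime divisors of $X$ \cite[Ch.~1]{ADHL}. We do not assume that $S$ is finitely generated. If it is, then $\hX\subset\Spec S$ is the semistable locus for any ample class, and its complement has codimension at least 2. If $S$ is a polynomial ring on homogeneous generators, then $X$ is toric \cite{HK}. The degree with respect to an ample class defines a $\ZZ$-grading $|\cdot|$ on $S$, which is positive on nonconstant homogeneous elements.

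The line bundle $\pi^*\omega_X\subset\Omega^d_{\hX}$ is trivial. Let $\theta$ be a generator; it is unique up to a scalar and homogeneous of degree $-K_X$. In a local trivialization of $\pi$ with fiber coordinates $t_1,\dots,t_\rho$, let $t^D$ be the monomial of degree $D$. Then $\theta$ is $t^{-K_X}$ times a local volume form on $X$. Hence
\begin{equation}\label{eq:dtheta}
\dd\theta=\dd\log t^{-K_X}\wedge\theta.
\end{equation}
The form $\nu=\dd\log t_1\wedge\cdots\wedge\dd\log t_\rho\wedge\theta$ is a global, nowhere vanishing $n$-form on $\hX$.

We call a form on $\hX$ \emph{polynomial} if it is a finite sum of forms $f_0\,\dd f_1\wedge\cdots\wedge\dd f_j$ with all $f_i\in S$.

\begin{proposition}\label{prop:theta}
If $X$ has a short resolution, then $\theta$ is polynomial.
\end{proposition}

\begin{proof}
The pullback of $\cR$ to $\hX\times\hX$ is a complex of free sheaves, whose differentials $\partial_i$ are matrices over $S\otimes S$. Let a bar denote restriction to the diagonal $\hX$. Let $\dd'$ denote differentiation in the first factor followed by this restriction. The entries of $\dd'\partial_i$ are polynomial 1-forms.

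Differentiating $\partial^2=0$ shows that $\dd'\partial$ anticommutes with $\bar\partial$. It therefore induces maps of homology sheaves $H_i(\bar\cR)\to H_{i-1}(\bar\cR)\otimes\Omega^1_{\hX}$. For a chain map $\phi$ between free complexes, differentiating $\phi\partial=\partial\phi$ gives
\[ \bar\phi\,\dd'\partial-\dd'\partial\,\bar\phi=\bar\partial\,\dd'\phi-\dd'\phi\,\bar\partial. \]
So these maps are natural, and the composite
\[ \gamma=\dd'\partial_1\wedge\cdots\wedge\dd'\partial_d\colon\ H_d(\bar\cR)\to H_0(\bar\cR)\otimes\Omega^d_{\hX}=\Omega^d_{\hX} \]
can be computed locally from any free resolution of $\OO_\Delta$. Use the Koszul complex on the $u_i\otimes1-1\otimes u_i$, where $u_1,\dots,u_d$ are local coordinates on $X$. Then $\gamma$ sends a generator to $\pm d!\,\dd u_1\wedge\cdots\wedge\dd u_d$. Thus $\gamma$ is an isomorphism onto $\pi^*\omega_X$, and $\theta=\gamma(v)$ for a global section $v$ of $H_d(\bar\cR)$.

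Because $\cR$ has length $d$, the sheaf $H_d(\bar\cR)$ is a subsheaf of $\bar\cR_d$. So $v$ is a column vector over $S$. The augmentation $\bar\cR_0\to\OO_{\hX}$ is a row vector $\eta$ over $S$, and $\theta=\eta\,\dd'\partial_1\wedge\cdots\wedge\dd'\partial_d\,v$.
\end{proof}

Suppose that $\theta$ is polynomial. Taking homogeneous components, we may assume that in each term $f_0\,\dd f_1\wedge\cdots\wedge\dd f_d$ the $f_i$ are homogeneous, with degrees adding up to $-K_X$. In particular, $-K_X$ is effective and nonzero.

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item Let $S'\subseteq S$ be a graded subalgebra, and let $f_1,\dots,f_j\in S'$ be homogeneous and nonconstant. If $\dd g\in\sum_iS'\,\dd f_i$ for all $g\in S'$, then $S'=k[f_1,\dots,f_j]$.
\item If $\nu$ is polynomial, then $X$ is toric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g\in S'$ be homogeneous. Contracting $\dd g$ with the Euler field of $|\cdot|$ shows that $|g|\,g\in\sum_iS'f_i$. Now use induction on $|g|$.

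(2) Write $\nu$ as a sum of terms $f_0\,\dd f_1\wedge\cdots\wedge\dd f_n$ of degree $-K_X$, with the $f_i$ homogeneous, and consider a nonzero term. We have $\dd f_1\wedge\cdots\wedge\dd f_n=J\nu$ with $J\in S$. Since $f_0J$ has degree 0, $J$ is a nonzero constant. So the $\dd f_i$ form a basis of $\Omega^1_{\hX}$, and (1) gives $S=k[f_1,\dots,f_n]$.
\end{proof}

\subsection{The Cox ring}

In this subsection, assume that $\rho=2$ and that $\theta$ is polynomial. Choose a surjection $w\colon\Pic X\to\ZZ$ with $w(K_X)=0$. For homogeneous $g\in S$, write $w(g)=w(\deg g)$, and let $\xi$ be the derivation $g\mapsto w(g)g$. By \eqref{eq:dtheta}, the contraction $\iota_\xi\nu$ is a nonzero multiple of $\dd\theta$. Hence $\xi$ is a sum of derivations $\delta$ of $S$, each of degree 0 and of the form
\begin{equation}\label{eq:delta}
\iota_\delta\nu=\dd f_1\wedge\cdots\wedge\dd f_{n-1},\qquad f_i\in S\text{ homogeneous}.
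\end{equation}

\begin{proposition}\label{prop:hypersurface}
The algebra $S$ is generated by $n+1$ homogeneous elements.
\end{proposition}

\begin{proof}
Choose $D$ with $S_D\ne0$ and $w(D)\ne0$. Since $\xi$ has nonzero trace on $S_D$, some summand $\delta$ has a nonzero eigenvalue on $S_D$. Fix this $\delta$ and the corresponding $f_i$, and note that $\delta f_i=0$. Every prime factor $u$ of a homogeneous eigenvector of $\delta$ divides $\delta u$. Since $\delta$ has degree 0, $u$ is again a homogeneous eigenvector. After rescaling $\delta$, we thus obtain a homogeneous prime $x$ with $\delta x=x$.

\emph{Step 1: $\delta$ is diagonalizable, with rational eigenvalues.} We have $\dd x\wedge\dd f_1\wedge\cdots\wedge\dd f_{n-1}=x\nu\ne0$, so a derivation of $S$ is determined by its values on $x$ and the $f_i$. The generalized eigenspaces of $\delta$ grade $S$ by the additive group of $k$. Choose a $\QQ$-linear projection $\phi\colon k\to\QQ$. The derivation acting by $\phi(a)$ on the generalized $a$-eigenspace agrees with $\delta$ on $x$ and the $f_i$, so it equals $\delta$.

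\emph{Step 2: $\delta$ does not vanish along a divisor of $\hX$.} Such a divisor would have to be $\{x=0\}$. Then $\delta=x\delta'$ for a vector field $\delta'$ with $\delta'x=1$, and the divergence of $\delta$ with respect to $\nu$ equals 1 along $\{x=0\}$. But the divergence is zero, since $\iota_\delta\nu$ is closed. By \eqref{eq:delta}, it follows that the map $f=(f_1,\dots,f_{n-1})\colon\hX\to\AA^{n-1}$ is smooth outside a subset of codimension at least 2, with relative tangent bundle spanned by $\delta$.

\emph{Step 3: the kernel of $\delta$ is $Q=k[f_1,\dots,f_{n-1}]$.} If $\delta g=0$, then $\dd g=\sum g_i\,\dd f_i$ on the smooth locus of $f$. By Step 2, the functions $g_i$ lie in $S$. Taking the Lie derivative along $\delta$ gives $\delta g_i=0$. Now apply Lemma~\ref{lem:euler}(1) to $\ker\delta$.

\emph{Step 4: conclusion.} Call a homogeneous prime \emph{positive} or \emph{negative} if it is an eigenvector of $\delta$ with an eigenvalue of that sign. If $u$ is such a prime, then $\delta$ is tangent to $\{u=0\}$. By Step 2, the image of this divisor under $f$ has dimension $n-2$. Hence $uS\cap Q$ is generated by a single homogeneous prime $g_u$ of $Q$. Factoring $g_x$ in $S$ shows that a negative prime $y$ exists.

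Let $u$ be any positive prime and $v$ any negative prime. Let $a,b>0$ be the coprime integers with $\delta(u^av^b)=0$. By Step 3 and unique factorization, $u^av^b$ is an irreducible element of $Q$. So it equals both $g_u$ and $g_v$, up to scalars. Thus $u$ determines $v$, and $v$ determines $u$. It follows that $x$ and $y$ are, up to scalars, the only positive and negative primes. By Step 1, $S$ is generated by homogeneous primes that are eigenvectors, so $S=Q[x,y]$.
\end{proof}

\begin{proposition}\label{prop:classify}
Either $X$ is toric, or $X\cong X_{r,c}$ for some $r\ge2$ and $c\ge0$.
\end{proposition}

\begin{proof}
Suppose $X$ is not toric. By Proposition~\ref{prop:hypersurface}, $S=k[u_0,\dots,u_n]/(F)$, where the $u_i$ and $F$ are homogeneous and $F\in(u_0,\dots,u_n)^2$. Write $F_i=\partial F/\partial u_i$.

We first find a normal form for $F$. The residue of $\dd u_0\wedge\cdots\wedge\dd u_n/F$ vanishes nowhere on $\hX$, so it is a scalar multiple of $\nu$. Up to a scalar, each derivation \eqref{eq:delta} therefore lifts to a derivation of the polynomial ring of the form
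\[ g\mapsto\det\frac{\partial(F,g,f_1,\dots,f_{n-1})}{\partial(u_0,\dots,u_n)}. \]
Adding these, we obtain a lift $\tilde\xi$ of $\xi$ that kills $F$ and takes values in the ideal $(F_0,\dots,F_n)$. Write $\tilde\xi(u_i)=w(u_i)u_i+c_iF$, with $c_i$ a polynomial. Then
\[ 0=\tilde\xi(F)=\Big(w(F)+\sum_ic_iF_i\Big)F. \]
The $F_i$ have no constant term, so $w(F)=0$. Comparing linear terms in $\tilde\xi(u_i)$ shows that every $u_i$ with $w(u_i)\ne0$ is a linear combination of partial derivatives of the quadratic part of $F$. So this quadratic part pairs the variables with $w>0$ perfectly with those with $w<0$. After a homogeneous change of variables, we get
\[ F=x_0y_0+\cdots+x_ry_r+g(z_1,\dots,z_c),\qquad w(x_i)=-w(y_i)>0,\quad w(z_j)=0. \]
Indeed, a linear change puts the quadratic part in this form. Any other term involving the $x_i$ or $y_i$ has the form $y_iM$, with $M$ of polynomial degree at least 2. The substitution $x_i\mapsto x_i-M$ removes it and creates only terms of higher polynomial degree. This process stops, since only finitely many monomials have the same degree in $\Pic X$ as $F$.

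We now use that the torus acts freely on $\hX$. Let $\kappa$ be the primitive class on the ray spanned by $-K_X$. The degrees of the $z_j$ are positive multiples of $\kappa$, and $\deg F=\mu\kappa$ with $\mu\ge1$. Let $\langle\ ,\ \rangle$ be the unimodular alternating form on $\Pic X$ with $\langle D,\kappa\rangle=w(D)$; we apply it to variables through their degrees. Choose an ample class $H$ that is not proportional to $\kappa$ or to the degree of any variable. Replacing $w$ by $-w$ and exchanging $x$ with $y$ if necessary, we may assume $w(H)>0$.

Call a variable $u$ \emph{right} if $\langle u,H\rangle>0$, and \emph{left} otherwise. All the classes involved lie in the half-plane $|\cdot|>0$, so the $y_i$ and $z_j$ are left. The semistable locus $\hX$ consists of the points of $\{F=0\}$ having a nonzero right coordinate and a nonzero left coordinate. If a point of $\hX$ has exactly two nonzero coordinates, their degrees form a basis of $\Pic X$. In particular,
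\begin{equation}\label{eq:basis}
\langle x_i,y_j\rangle=1\qquad\text{whenever $x_i$ is right and $j\ne i$.}
\end{equation}

The complement of $\hX$ has codimension at least 2, so there are at least two right variables. For any two of them, $x_i$ and $x_j$, equation \eqref{eq:basis} gives
\[ 2=\langle x_i,y_j\rangle+\langle x_j,y_i\rangle=\mu\big(w(x_i)+w(x_j)\big). \]
Thus $\mu=1$, and $w(x_i)=1$ for every right variable. Now \eqref{eq:basis} says that $\langle x_i,x_j\rangle=0$ whenever $x_i$ is right. So all the $x_j$ are right, and they have the same degree. Since $\mu=1$ and $g$ has no linear terms, $g=0$. The points with nonzero coordinates $x_0$ and $z_j$ then give $\deg z_j=\kappa$.

In a suitable basis, the $x_i$, $y_i$, and $z_j$ therefore have degrees $(1,0)$, $(0,1)$, and $(1,1)$, and
\[ \hX=\Big\{\sum x_iy_i=0,\ x\ne0,\ (y,z)\ne0\Big\}. \]
We have $r\ge2$ because $S$ is factorial, and so $X\cong X_{r,c}$.
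\end{proof}

\subsection{Exactness over the Cox ring}

\begin{proposition}\label{prop:notexact}
No linear short resolution for $X=X_{r,c}$ with binomial ranks is Cox-exact.
\end{proposition}

\begin{proof}
Here $S=C[z_1,\dots,z_c]$. After a graded automorphism of $S$, linearity refers to the variables $x,y,z$. Suppose such a complex resolves a module $M$ over $S\otimes S$. In the standard grading, the Hilbert series of $M$ is $\rank(\cR_0)(1-u)^d$ times that of $S\otimes S$. So $M$ has codimension $d$ and projective dimension $d$, and it is Cohen--Macaulay.

Let $X^\circ=\{y\ne0\}\subseteq X$; its complement has codimension at least 2. Then $M$ defines an equivariant Cohen--Macaulay sheaf $\cM$ of finite projective dimension on $\Spec S\times X^\circ$, with support of pure dimension $d+2$. One component of the support, of multiplicity 1, is
\[ \Pi=\big\{\big((sx',ty',stz'),[x':y':z']\big): s,t\in k\big\}. \]
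The other components lie in the unstable locus $\{x=0\}\cup\{y=z=0\}$. Let $G=\Gm$ act on $(x,y,z)$ with weights $(1,-1,0)$. We need two facts.

\emph{(a) Let $V$ be a smooth variety over a field, and let $\cN$ be a $G$-equivariant coherent sheaf of finite projective dimension on $\Spec C\times V$. Then the top-dimensional cycle of $\cN$ is zero in $\operatorname{CH}_G(\AA^{2r+2}\times V)_\QQ$.} Let $i$ be the inclusion of the hypersurface $\Spec C\times V$. Its equation is $G$-invariant, so $\mathbf Li^*i_*\cN$ has homology $\cN$ in degrees 0 and 1. Since $\cN$ is perfect, the class of $i_*\cN$ restricts to zero on $\{0\}\times V$. This restriction is an isomorphism on equivariant $K$-theory, so $[i_*\cN]=0$. Now take the leading term of the Chern character.

\emph{(b) Over any open subset of $\AA^c\times X^\circ$, the sheaf $\cM$ has no nonzero $G$-equivariant summand supported in $\{x=0\}$, and none supported in $\{y=0\}$.} Otherwise, complete the summand at a generic point $\eta$ of the image of its support in $\AA^c\times X^\circ$, and choose a coefficient field. This gives a nonzero finitely generated graded module of finite projective dimension over $C\otimes k(\eta)$. Its cycle is an effective cone in $\{x=0\}$ or in $\{y=0\}$. Such a cone has positive degree, hence nonzero equivariant class, which contradicts (a).

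Over $\{z\ne0\}$, the components in $\{x=0\}$ are disjoint from the others. By (b), they must lie in $\{x=z=0\}$. So the support of $\cM$ is finite over $\Spec C\times X^\circ$. Since $S$ is flat over $C$, fact (a) applies to the pushforward of $\cM$.

Let $h$ and $h'$ be the degrees of $x$ and $y$ in $\Pic X$, and let $\tau$ be the equivariant class of a hyperplane $\{y_i=0\}$. We divide all classes by that of $\{0\}\times X^\circ$ and discard terms of codimension at least 2 on $X^\circ$. The image of $\Pi$ is the subbundle $\OO(-h)\oplus\OO(-h')$, so it contributes
\[ \frac1{(-\tau-h)(\tau-h')}=-\tau^{-2}+(h-h')\tau^{-3}. \]
The components in $\{x=0\}$ contribute $a_0\tau^{-2}+a_1\tau^{-3}$. Here $a_j$ is obtained by projectivizing them in $\PP^r\times X^\circ$, cutting with $j+1$ general hyperplanes of $\PP^r$, and pushing forward to $X^\circ$. So $a_0$ is a nonnegative integer and $a_1$ is an effective divisor class. In the same way, the components in $\{y=0\}$ contribute $b_0\tau^{-2}-b_1\tau^{-3}$. By (a),
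\[ a_0+b_0=1\qquad\text{and}\qquad a_1-b_1=h'-h. \]

Suppose $b_0=0$. Then no component in $\{y=0\}$ dominates $X^\circ$. These components therefore meet the others in dimension at most $d$, which is codimension at least 2 in the support. As $\cM$ is Cohen--Macaulay, they support a direct summand of $\cM$, which is zero by (b). Hence $b_1=0$, and $h'-h$ is effective. If instead $a_0=0$, the same argument shows that $h-h'$ is effective. Both are impossible, since $h$ and $h'$ span the effective cone.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Clearly (2) implies (1). Assume (1). By Lemma~\ref{lem:pic} and Proposition~\ref{prop:theta}, $\Pic X$ is free and $\theta$ is polynomial. If $\rho=1$, then $\nu$ is a multiple of $\dd\theta$ by \eqref{eq:dtheta}, so $X$ is toric by Lemma~\ref{lem:euler}(2). If $\rho=2$, Proposition~\ref{prop:classify} applies. Thus (1) implies (3).

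For toric $X$, Theorem~\ref{thm:construction} applied to Cox's quotient presentation gives a Cox-exact resolution as in (2). For $X=X_{r,c}$, Example~\ref{ex:Xrc} gives a resolution as in (2), and Proposition~\ref{prop:notexact} shows that no such resolution is Cox-exact.
\end{proof}

\section{A characterization of toric varieties}\label{sec:base}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
If $Y$ is toric, then so is $X$. The ``if'' statements therefore follow from Theorem~\ref{thm:construction} and Example~\ref{ex:Xrc}.

Conversely, suppose $X$ has a short resolution. By Lemma~\ref{lem:pic}, $\Pic Y\subset\Pic X$ is finitely generated and free. We have $\hX=\hY\times(\AA^{s+1}\setminus0)$, where the coordinates $u_0,\dots,u_s$ correspond to the summands $\OO,L_1,\dots,L_s$. In a local trivialization of $\hY$, the functions $t^{L_i}u_i/u_0$ are coordinates on the fibers of $X\to Y$. So, up to a nonzero scalar,
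\[ \theta_X|_{u_0=1}=\theta_Y\wedge\bigwedge_{i=1}^s\big(\dd u_i+u_i\,\dd\log t^{L_i}\big). \]
This form is polynomial by Proposition~\ref{prop:theta}. Given $I\subseteq\{1,\dots,s\}$, contract it with $\partial/\partial u_j$ for all $j\notin I$, and then restrict to $u_1=\cdots=u_s=1$. These operations preserve polynomial forms. Hence
\[ \theta_I=\theta_Y\wedge\bigwedge_{i\in I}\dd\log t^{L_i} \]
is a polynomial form on $\hY$. Taking $I=\emptyset$ shows that $\theta_Y$ is polynomial, and so $K_Y\ne0$.

In case (1), choose $I$ so that $K_Y$ and the $L_i$ with $i\in I$ form a basis of $\Pic(Y)_\QQ$. By \eqref{eq:dtheta}, $\dd\theta_I$ is a nonzero multiple of $\nu_Y$. Lemma~\ref{lem:euler}(2) shows that $Y$ is toric.

In case (2), suppose $Y$ is not toric. By (1), $Y$ has Picard rank 2 and each $L_i$ is proportional to $K_Y$. Since $\theta_Y$ is polynomial, Proposition~\ref{prop:classify} gives $Y\cong X_{r,c}$. Finally, $\omega_Y=\OO_Y(-r-c)$ and $\OO_Y(1)$ is primitive, so each $L_i$ is a power of $\OO_Y(1)$.
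\end{proof}

\end{document}
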